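\documentclass{amsart}
\usepackage{amsmath, amssymb, amsthm, geometry, hyperref}

\theoremstyle{definition}
\newtheorem{nul}{}[section]
\newtheorem{dfn}[nul]{Definition}
\newtheorem{rmk}[nul]{Remark}
\newtheorem{exm}[nul]{Example}
\theoremstyle{plain}
\newtheorem{thm}[nul]{Theorem}
\newtheorem{prop}[nul]{Proposition}
\newtheorem{lem}[nul]{Lemma}

\DeclareMathOperator{\Hom}{Hom}
\newcommand{\MUR}{MU_{\mathbb{R}}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\Einf}{\mathbb{E}_\infty}

\title{Real Orientations of Lubin--Tate Spectra from Norms and Frobenius}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Hahn and Shi that every Lubin--Tate spectrum $E$ at the prime $2$ is Real oriented. In $\pi_*(E\wedge \MUR)$, squares lift to equivariant classes because they are norms, and the coefficients of the $2$-series lift because $\MUR$ is Real oriented. One identity of power series shows that these classes generate the whole ring modulo the maximal ideal of $\pi_0E$. The orientation then follows by duality.
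\end{abstract}

\setcounter{tocdepth}{1}
\maketitle
\tableofcontents

\section{Introduction}

Fix a formal group law $\Gamma$ of height $1\le n<\infty$ over a perfect field $k$ of characteristic $2$, and write $E=E_{(k,\Gamma)}$ for its Lubin--Tate spectrum. The Morava stabilizer group $\mathbb{G}=\mathrm{Aut}(k,\Gamma)$ acts on $E$ through $\Einf$-ring maps, and the formal inverse generates a central subgroup $C_2\subset\mathbb{G}$. Our purpose is to give a new proof of the main theorem of \cite{HS}:

\begin{thm}[Hahn--Shi]\label{Main}
For each finite group $G$ with $C_2\subseteq G\subseteq\mathbb{G}$, there exists a $G$-equivariant homotopy ring map
$$N_{C_2}^G\MUR\longrightarrow E$$
out of the Hill--Hopkins--Ravenel norm of Real cobordism. In particular, $E$ is Real oriented.
\end{thm}

The proof treats all pairs $(k,\Gamma)$ at once. It uses no spectral sequence and no obstruction theory, and it requires no computation of equivariant homotopy groups, even for $\MUR$.

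Afterwards we bring in Hu and Kriz's differentials for $\MUR$ and recover the second theorem of \cite{HS}. We write $\bar E_*$ for the ring $\pi_*E$, regraded so that $a\in\pi_{2j}E$ becomes a class $\bar a$ of degree $j\rho$. Here $\rho=1+\sigma$ is the regular representation of $C_2$.

\begin{thm}[Hahn--Shi]\label{SS}
Every complex orientation of $E$ underlies a Real orientation. Choose one, and let $v_i$ be the coefficient of $t^{2^i}$ in its $2$-series. The $RO(C_2)$-graded homotopy fixed point spectral sequence of $E$ begins with
$$\bar E_*[u_{2\sigma}^{\pm1},a_\sigma]/(2a_\sigma),$$
where $a_\sigma$ and all elements of $\bar E_*$ are permanent cycles. Its differentials follow multiplicatively from
$$d_{2^{i+1}-1}\big(u_{2\sigma}^{2^{i-1}}\big)=\bar v_i\,a_\sigma^{2^{i+1}-1},\qquad 1\le i\le n.$$
\end{thm}

\subsection{Motivation and Main Results}

The action of $\mathbb{G}$ on $E$ comes from the theorem of Goerss, Hopkins, and Miller \cite{GH,Rezk}, whose proof gives no explicit model for it. Theorem~\ref{Main} relates this action to complex conjugation, and so makes the calculations of Hu--Kriz \cite{HK} and Hill--Hopkins--Ravenel \cite{HHR} available for the study of $E^{hG}$.

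Hahn and Shi prove the theorem by constructing a second $C_2$-action and comparing it with the first. For $\Gamma$ defined over $\mathbb{F}_2$, they realize $E$ as the $K(n)$-localization of a Thom spectrum over periodic complex cobordism. They make this Thom spectrum an $\mathbb{A}_\infty$-algebra with involution, using an equivariant cell structure on $\mathbb{HP}^\infty$ and the Hu--Kriz theorem that $\pi^{C_2}_{*\rho-1}\MUR=0$. They identify the resulting action by means of the moduli spaces of $\mathbb{A}_\infty$- and $\Einf$-structures on $E$. Finally, they reach general $(k,\Gamma)$ by computing the homotopy fixed point spectral sequence over $\bar k$ and descending.

The later work that we know of builds on their result. Beaudry, Hill, Shi, and Zeng \cite{BHSZ} use it to orient explicit models of $E$. Quinn and Zhu refine the orientations to structured ring maps, starting from the strong evenness of $E$ \cite{QZ1,QZ2}, and give a new construction of involutions on quotients of $\MUR$ \cite{QZ3}.

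We work with the given action throughout. Let $\m$ be the maximal ideal of $\pi_0E$, and give $E\wedge\MUR$ the diagonal action. Our main step is a direct proof of the following statement.

\begin{thm}\label{Key}
The composite
$$\pi^{C_2}_{*\rho}(E\wedge\MUR)\longrightarrow E_{2*}MU\longrightarrow E_{2*}MU/\m$$
of restriction and reduction is surjective.
\end{thm}

The ingredients have familiar sources. Hahn and Shi use a norm to lift the single class $u^2\in\pi_4E$ \cite[\S 6.1]{HS}; we apply that device to every square in $E_*MU$. The Frobenius identity \eqref{Frob} below is the mechanism behind Lazard's classification of formal groups by height \cite{Lazard}, and a similar use of Frobenius makes the obstruction groups vanish in \cite{Rezk}. The idea of refining a basis to a map from a wedge of representation spheres is taken from \cite{HHR}. The formal passage from $C_2$ to $G$ is the one in \cite{HS}. What appears to be new is that norms and Frobenius together prove Theorem~\ref{Key}, and that this is enough to orient $E$.

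\subsection{Summary of Contents}

Section~\ref{sec:Lift} states the standard facts that we use and records two ways of lifting a homotopy class to an equivariant one. Theorem~\ref{Key} is proved in Section~\ref{sec:Key}, and Theorem~\ref{Main} in Section~\ref{sec:Main}. Section~\ref{sec:SS}, on which nothing earlier depends, deduces Theorem~\ref{SS}.

\begin{rmk}
We work in the $\infty$-category $\mathrm{Fun}(BG,\mathbf{Spectra})$ of spectra with coherent $G$-action. An equivariant map is therefore an equivalence as soon as its underlying map is one. The genuine $G$-spectrum attached to $E$ is the cofree one, $F(EG_+,E)$. By adjunction, maps and homotopy ring maps into it are the same in the genuine category as in ours, so no strength is lost. An undecorated $\pi_*$ always denotes underlying homotopy groups, and $\tau$ denotes the generator of $C_2$.
\end{rmk}

\section{Norms and Real Orientations}\label{sec:Lift}

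Let $c$ denote complex conjugation on $\CP^\infty$, so that $\CP^1=S^\rho$. If $R$ is an $\Einf$-ring with $C_2$-action, a \emph{Real orientation} of $R$ is an equivariant map $\bar x:\Sigma^\infty\CP^\infty\to S^\rho\wedge R$ that restricts to the unit on $\CP^1$. We use three standard inputs.

\smallskip
\noindent\textbf{(A) Real orientations} (\cite{Araki}, \cite[\S 2]{HK}, \cite[\S 5.2]{HHR}). If $\bar x$ is a Real orientation of $R$, then $R_{C_2}^\bigstar(\CP^\infty)=R_{C_2}^\bigstar[[\bar x]]$. The spectrum $\MUR$ is an $\Einf$-ring with $C_2$-action, and its standard complex orientation $x_{MU}$ underlies a Real orientation $\bar x_{MU}$. Each Real orientation of $R$ is the image of $\bar x_{MU}$ under an equivariant homotopy ring map $\MUR\to R$ \cite[Theorem~2.25]{HK}.

\smallskip
\noindent\textbf{(B) Norms} (\cite[\S 2]{HHR}; see also \cite[\S 2.2]{HM}). For finite groups $H\subseteq G$, the norm $N_H^G$ is the smash product indexed by $G/H$. It is symmetric monoidal, and $N_e^{C_2}S^m\simeq S^{m\rho}$ for $m\in\mathbb{Z}$. On $\Einf$-rings it is left adjoint to restriction. An $\Einf$-ring $R$ with $G$-action thus has an equivariant ring map $N_H^GR\to R$, the counit. For $e\subset C_2$, the underlying map of the counit is $1\wedge\tau$ followed by multiplication.

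\smallskip
\noindent\textbf{(C) Lubin--Tate spectra} (\cite{LT,Rezk,GH}). The spectrum $E$ is an $\Einf$-ring with $\mathbb{G}$-action. We have $E_*=E_0[u^{\pm1}]$, where $|u|=2$ and $E_0$ is a complete Noetherian local ring with residue field $k$. The formal group $\mathrm{Spf}\,E^0(\CP^\infty)$ is the universal deformation of $\Gamma$, and each element of $\mathbb{G}$ acts on it by its unique lift.

\smallskip
The lift of $[-1]_\Gamma$ is the inversion of the universal deformation, which is induced by $c$. Hence
\begin{equation}\label{Inverse}
\tau_*=c^*\quad\text{on }E^0(\CP^\infty).
\end{equation}
Restricting to a point and to $\CP^1$ shows that $\tau$ fixes $E_0$ and that $\tau u=-u$. Beyond its existence, \eqref{Inverse} is all that we need to know about the action.

\begin{dfn}
Let $R$ be an $\Einf$-ring with $C_2$-action. A class in $\pi_{2j}R$ is \emph{liftable} if it underlies an equivariant map $S^{j\rho}\to R$. The liftable classes form a graded subring of $\pi_{2*}R$, namely the image of $\pi^{C_2}_{*\rho}R$.
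\end{dfn}

\begin{lem}\label{Lift}
Let $R$ be an $\Einf$-ring with $C_2$-action.
\begin{enumerate}
\item If $a\in\pi_{2j}R$ and $\tau a=\pm a$, then $a^2$ is liftable.
\item If a complex orientation $x$ of $R$ underlies a Real orientation $\bar x$, then the coefficients of its $2$-series are liftable.
\end{enumerate}
\end{lem}

\begin{proof}
For (1), the norm of $a$ and the counit give an equivariant map
$$S^{2j\rho}\simeq N_e^{C_2}S^{2j}\longrightarrow N_e^{C_2}R\longrightarrow R.$$
Its underlying class is $a\cdot\tau a=\pm a^2$.

For (2), the self-map $[z_0:z_1:\cdots]\mapsto[z_0^2:z_1^2:\cdots]$ of $\CP^\infty$ pulls $x$ back to $[2](x)$. It commutes with $c$, so by (A) it pulls $\bar x$ back to a series $\sum_{i\ge0}\bar e_i\bar x^{i+1}$ with $\bar e_i\in\pi^{C_2}_{i\rho}R$. The classes $\bar e_i$ are the required lifts.
\end{proof}

\section{Frobenius and Proof of Theorem~\ref{Key}}\label{sec:Key}

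From now on, $R=E\wedge\MUR$. Choose any complex orientation $x_E$ of $E$. The underlying ring of $R$ has the two orientations $x_E$ and $x_{MU}$, and the second underlies a Real orientation. By \cite[Part~II, \S\S 4, 6]{Adams},
$$\pi_*R=E_*[b_1,b_2,\ldots],\qquad x_{MU}=b(x_E),\qquad\text{where } b(t)=t+\sum_{i\ge1}b_it^{i+1}\text{ and }|b_i|=2i.$$

\begin{lem}\label{Sign}
The generator $\tau$ acts on $\pi_{2j}R$ as $(-1)^j$.
\end{lem}

\begin{proof}
We know this on $E_*$, so it remains to treat the $b_i$. Consider the continuous ring automorphism $T=c^*\tau_*$ of $R^*(\CP^\infty)$, which acts as $\tau$ on coefficients. By \eqref{Inverse}, $T$ fixes $ux_E\in E^0(\CP^\infty)$, so $Tx_E=-x_E$. We also have $Tx_{MU}=-x_{MU}$, because $\bar x_{MU}$ is equivariant and $\tau$ has degree $-1$ on $S^\rho$. Applying $T$ to $x_{MU}=b(x_E)$ and comparing coefficients gives $-b_i=(-1)^{i+1}\tau b_i$, as required.
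\end{proof}

\begin{proof}[Proof of Theorem~\ref{Key}]
Put $K=k[u^{\pm1}]$ and $A=\pi_*R/\m=K[b_1,b_2,\ldots]$. Let $B\subseteq A$ be the image of the subring of liftable classes. We must show that $B=A$.

Let $P\in K[[t]]$ and $Q\in A[[t]]$ be the reductions of the $2$-series of $x_E$ and $x_{MU}$, so that $Q\circ b=b\circ P$. By Lemmas~\ref{Lift} and~\ref{Sign}, the ring $B$ contains the coefficients of $Q$ and the square of every homogeneous element of $A$. In particular it contains $u^{\pm2}$, and it contains $k$ because $k$ is perfect.

Set $q=2^n$. Since $\Gamma$ has height $n$, we may write
$$P(t)=f(t^q),\qquad f(t)=\lambda u^{q-1}t+\cdots\in K[[t]],\qquad\lambda\in k^\times.$$
The series $f$ has a compositional inverse in $K[[t]]$. Let $b^{(q)}(t)=t+\sum b_i^qt^{i+1}$. Its coefficients are squares, so they lie in $B$, and $b(t)^q=b^{(q)}(t^q)$ because $A$ has characteristic $2$. Define $g\in A[[t]]$ by
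\begin{equation}\label{Frob}
g\circ b^{(q)}=b\circ f.
\end{equation}
Evaluating at $t^q$ gives $g(b(t)^q)=b(P(t))=Q(b(t))$. Hence $g(t^q)=Q(t)$, and the coefficients of $g$ lie in $B$.

By \eqref{Frob}, the linear coefficient of $g$ is $\lambda u^{q-1}$. Since $q-1$ is odd, it follows that $u^{\pm1}\in B$, and so $K\subseteq B$. Now all three series on the right of
$$b=g\circ b^{(q)}\circ f^{-1}$$
have coefficients in $B$ and constant term zero. Therefore every $b_i$ lies in $B$, and $B=A$.
\end{proof}

\begin{exm}
For $2$-complete $K$-theory with its usual orientation, $f(t)=ut$. The coefficient of $t^4$ in $Q$ is then $w=ub_1^2+u^2b_1$, and the proof lifts $b_1$ modulo $2$ by writing it as $u^{-2}w+u^{-1}b_1^2$.
\end{exm}

\section{Proof of Theorem~\ref{Main}}\label{sec:Main}

The monomials $b^I$ in the classes $b_i$ form a basis of $E_*MU$ over $E_*$. Write $2|I|$ for the degree of $b^I$. By Theorem~\ref{Key}, we may choose equivariant maps $\beta_I:S^{|I|\rho}\to E\wedge\MUR$ whose underlying classes are congruent to $b^I$ modulo $\m$. For the monomial $1$ we choose the unit. Together they define an equivariant map of $E$-modules
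$$\beta:E\wedge X\longrightarrow E\wedge\MUR,\qquad X=\bigvee_I S^{|I|\rho}.$$

\begin{prop}\label{Dual}
The $E$-linear dual $\beta^*:F(\MUR,E)\to F(X,E)$ is an equivalence of spectra with $C_2$-action.
\end{prop}

\begin{proof}
The map is equivariant by construction, so we may check this on underlying homotopy groups. The $E_*$-modules $E_*X$ and $E_*MU$ are free, so $\pi_*(\beta^*)$ is the $E_*$-linear dual of $\beta_*:E_*X\to E_*MU$. By our choices, $\beta_*$ is an isomorphism modulo $\m$. A free module $M$ satisfies
$$\m^rM/\m^{r+1}M\cong\m^r/\m^{r+1}\otimes_kM/\m M,$$
so by induction $\beta_*$ is an isomorphism modulo every $\m^r$. Since $E_0$ is complete, in each degree we have
$$\Hom_{E_*}(M,E_*)=\lim_r\Hom_{E_*}(M/\m^rM,\,E_*/\m^rE_*).$$
The dual of $\beta_*$ is therefore an isomorphism.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Main}]
Taking $\pi_0$ of homotopy fixed points in Proposition~\ref{Dual} gives a bijection
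$$[\MUR,E]^{C_2}\xrightarrow{\ \cong\ }\prod_I\pi^{C_2}_{|I|\rho}E.$$
Its component at the monomial $1$ is restriction along the unit $S^0\to\MUR$. Some equivariant map $\varphi:\MUR\to E$ therefore preserves the unit, and then $\varphi_*\bar x_{MU}$ is a Real orientation of $E$. By (A), this orientation is induced by an equivariant homotopy ring map $\psi:\MUR\to E$. By (B), the composite
$$N_{C_2}^G\MUR\xrightarrow{\ N_{C_2}^G\psi\ }N_{C_2}^GE\longrightarrow E$$
with the counit is a $G$-equivariant homotopy ring map.
\end{proof}

\section{Homotopy Fixed Points and Proof of Theorem~\ref{SS}}\label{sec:SS}

We recall one more fact from Lubin--Tate theory \cite{LT,Rezk}. For any complex orientation of $E$ and any unit $u\in\pi_2E$, the class $v_n$ is a unit, and
$$E_0=W(k)[[u_1,\ldots,u_{n-1}]],\qquad u_i=v_iu^{1-2^i}.$$

\begin{prop}\label{All}
Every class in $\pi_{2*}E$ is liftable, and every complex orientation of $E$ underlies a Real orientation.
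\end{prop}

\begin{proof}
Let $\bar x$ be a Real orientation of $E$, and use its underlying orientation $x$ to define the $v_i$. By Lemma~\ref{Lift}, the $v_i$ and all homogeneous squares are liftable. After replacing $u$ by $v_nu^{2-2^n}$, we may assume that $u$ is liftable. Then so are $u^{-1}=u\cdot u^{-2}$ and the $u_i$. Since $k$ is perfect, each element of $E_0$ has the form
$$2a+\sum_{J\subseteq\{1,\ldots,n-1\}}a_J^2\prod_{i\in J}u_i,\qquad a,a_J\in E_0.$$
As $2a=(a+1)^2-a^2-1$, this proves the first claim.

An arbitrary complex orientation has the form $x+\sum_{i\ge1}e_ix^{i+1}$ with $e_i\in\pi_{2i}E$. If $\bar e_i$ lifts $e_i$, then $\bar x+\sum_{i\ge1}\bar e_i\bar x^{i+1}$ is a Real orientation refining it.
\end{proof}

The differentials are now imported from $\MUR$, as in \cite[\S 6.1]{HS}.

\begin{proof}[Proof of Theorem~\ref{SS}]
Denote the pages of the spectral sequence by $\mathcal{E}_r$. The ring $E_*$ is even and torsion free, and $\tau$ acts on $E_{2j}$ as $(-1)^j$. The cohomology of $C_2$ thus gives the stated $\mathcal{E}_2$, with $u_{2\sigma}$ in degree $2-2\sigma$ and filtration $0$, and $a_\sigma$ in degree $-\sigma$ and filtration $1$ (compare \cite[Corollary~4.7]{HM}). The class $a_\sigma$ comes from the sphere. By Proposition~\ref{All}, the elements of $\bar E_*$ are permanent cycles, and the chosen orientation comes from an equivariant homotopy ring map $\MUR\to E$.

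Hu and Kriz \cite{HK} show that, in the spectral sequence of $\MUR$, the class $u_{2\sigma}^{2^{i-1}}$ survives to page $2^{i+1}-1$, where its differential is $\bar v_ia_\sigma^{2^{i+1}-1}$. By naturality the same holds for $E$.

To see that these formulas determine everything, invert $a_\sigma$. For $1\le i\le n$, the class $v_i$ is a non-zero-divisor in $E_*/(2,v_1,\ldots,v_{i-1})$. The Leibniz rule and induction on $i$ therefore give
$$a_\sigma^{-1}\mathcal{E}_r=\big(\bar E_*/(2,\bar v_1,\ldots,\bar v_{i-1})\big)\big[u_{2\sigma}^{\pm2^{i-1}},a_\sigma^{\pm1}\big]\qquad\text{for }2^i\le r<2^{i+1}.$$
Since $v_n$ is a unit, all later pages vanish. This determines the localized spectral sequence.

Finally, we claim that $\mathcal{E}_r\to a_\sigma^{-1}\mathcal{E}_r$ is surjective in filtrations $\ge0$ and injective in filtrations $\ge r-1$. This is clear for $r=2$. Suppose that it holds for $r$. Because $d_r$ takes values in filtrations $\ge r$, a class is a $d_r$-cycle exactly when its image is one. Moreover, each localized boundary of filtration $\ge r$ is the image of a boundary. The claim follows for $r+1$. In particular, every $d_r$ is determined by its localization.
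\end{proof}

\end{document}
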